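\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[The Generalised Cone Conjecture on surfaces]{Generalised Cone Conjecture on surfaces:\\ A short proof}
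\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lazi\'c, Stenger and Xie that the Generalised Cone Conjecture holds in dimension two.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

Lazi\'c, Stenger and Xie established the Generalised Cone Conjecture for surfaces in the two papers \cite{LSX26a,LSX26b}. We give a short proof of their theorem. It covers both the reduction carried out in the first paper and the case left to the second, and it uses no result from either.

\medskip

\noindent{\sc Background}

\medskip

Let $X$ be a projective surface, and set $\Nef^e(X)\coloneqq\Nef(X)\cap\Eff(X)$. A group acting linearly on this cone has a \emph{rational polyhedral fundamental domain} if there is a rational polyhedral cone $\Pi$ such that the union of its translates is $\Nef^e(X)$, and such that $\Pi$ and $g(\Pi)$ have disjoint interiors whenever $g$ acts non-trivially.

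The Cone Conjecture of Morrison and Kawamata \cite{Mor93,Kaw97} asks for such a domain for $\Aut(X)$ when $X$ is Calabi--Yau. Totaro \cite{Tot10} proved it for all klt Calabi--Yau pairs of dimension two. He also observed that it fails for the blowup of $\pr^2$ at nine very general points, where ${-}K_X$ is only nef. The remedy proposed in \cite{LSX26a} is to enlarge $\Aut(X)$ to the group $\Cr(X)$ of Cremona isometries, see Definition \ref{dfn:cremona}.

\medskip

\noindent{\sc Main results}

\medskip

A \emph{klt Calabi--Yau generalised pair} $(X,B+M)$ consists of a projective $\Q$-factorial klt pair $(X,B)$ and a nef $\R$-divisor $M$ with $K_X+B+M\equiv0$. The theorem we reprove is \cite[Theorem A]{LSX26a}.

\begin{thmA}\label{thm:A}
For every very general klt Calabi--Yau generalised pair $(X,B+M)$ of dimension $2$, the group $\Cr(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
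\end{thmA}

As in \cite[Section 8]{LSX26a}, \emph{very general} means that either $\Aut(X)$ already has such a domain, or the generalised pair gives rise to a generic Sakai surface. We call the Sakai surfaces arising from $(X,B+M)$ its \emph{Sakai models}, see Definitions \ref{dfn:sakai} and \ref{dfn:model}. The content of Theorem \ref{thm:A} therefore lies in the following statement.

\begin{thmA}\label{thm:B}
Every klt Calabi--Yau generalised pair $(X,B+M)$ of dimension $2$ satisfies $\kappa(X,{-}K_X)\geq0$. Moreover:
\begin{enumerate}[\normalfont (a)]
\item if it has no Sakai model, then $\Aut(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$,
\item if it has a Sakai model, then $X$ is rational and $\kappa(X,{-}K_X)=0$,
\item if it has a generic Sakai model, and if $D$ is the effective $\Q$-divisor with $D\sim_\Q{-}K_X$, then $\Cr(X,D)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
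\end{enumerate}
\end{thmA}

Parts (a) and (b) together give \cite[Theorem B(a)(b)]{LSX26a}. Part (c) is \cite[Theorem B(c)]{LSX26a} without its hypothesis that the conclusion is known on the Sakai model. That hypothesis is the following theorem of \cite{LSX26b}, which for us is a special case of (c).

\begin{thmA}\label{thm:C}
If $X$ is a generic Sakai surface with anticanonical divisor $D$, then $\Cr(X,D)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{thmA}

\medskip

\noindent{\sc Related results}

\medskip

The closest antecedent of our argument is Totaro's treatment of elliptically fibred rational surfaces in the proof of \cite[Theorem 4.1]{Tot10}. There the nef cone is polyhedral away from the class of a fibre, and the Mordell--Weil group acts by parabolic isometries fixing that class. In our situation there is no fibration, and the isometries need not come from automorphisms, but their formula still makes sense. They are the classical Eichler transvections, written down in \cite[Section 2]{Tot10}. The same formula defines the translations in an affine Weyl group \cite[\S6.5]{Kac90}, and in that role it appears in \cite{LSX26b}.

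Sorting surfaces by the Zariski decomposition of the anticanonical class goes back to \cite{Sak84,Nik94}, and is also the first step in \cite{Tot10,LSX26a}. Our treatment of non-rational surfaces shortens the arguments of \cite[Lemmas 1.2 and 1.4]{AM04} and \cite[Section 4]{LSX26a}. Proposition \ref{prop:rigid} reproves what we need of \cite[Theorem 3.4]{Sak84} and \cite[Theorem 2.10]{LSX26a}. The description of extremal rays in Lemma \ref{lem:eff} is of a familiar kind, compare \cite{Bor91,Nik94,Tot10}. For nine very general points, Theorem \ref{thm:C} is due to D'Urso \cite{DU24}, and for very general Looijenga pairs an analogous theorem is due to Li \cite{Li25}.

\medskip

\noindent{\sc Why is the proof shorter?}

\medskip

The original proof first treats a Sakai model, by means of the classification in \cite{Sak01}, root data, Weyl groups and Tits cones. It then lifts the result to a resolution $Y$ of $X$, using the polytopes of nef adjoint divisors from \cite{HL22}, and finally descends it to $X$. Effectivity of nef classes is deduced from \cite{HL20}.

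We work on $Y$ throughout. Let $P$ be the positive part of ${-}K_Y$. One application of Riemann--Roch shows that $P$ has the same support as the anticanonical divisor. Genericity then says only this: \emph{the curves orthogonal to $P$ are the components $D_i$ of $P$}. Now let $x$ be a nef class with $x\cdot P$ fixed and positive. The numbers $x\cdot D_i$ are non-negative and a positive combination of them equals $x\cdot P$, so they are bounded. The directions in which $x$ can still escape are orthogonal to all $D_i$, and modulo $P$ the transvections translate by a full lattice in exactly these directions. This produces the required polyhedral cone, and we push it forward to $X$.

Besides standard facts on surfaces, we quote two theorems, both of which play the same role in \cite{LSX26a}. One is Totaro's theorem, which we apply only to usual klt Calabi--Yau pairs. The other is Looijenga's theorem in convex geometry, which turns a polyhedral cone whose translates cover into a fundamental domain.

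\medskip

\noindent{\sc Plan of the paper}

\medskip

Section \ref{sec:three} isolates the one case which needs new isometries, Section \ref{sec:rigid} relates it to Sakai surfaces, and Section \ref{sec:transvections} constructs the polyhedral cone. The theorems follow in Section \ref{sec:proofs}. The appendix is not needed for them: it shows that the same ideas quickly recover the main theorem of \cite{LSX26c}, by which genericity is necessary in Theorem \ref{thm:C}.

\section{Preliminaries}

All surfaces are normal and projective over $\C$, and curves are irreducible and reduced. We use the same symbol for a divisor and for its class in $N^1(X)_\R$. A \emph{$({-}2)$-curve} on a smooth surface $Y$ is a curve $C$ with $C^2={-}2$ and $K_Y\cdot C=0$.

\subsection{Standard facts on surfaces}

Let $Y$ be a smooth surface.

\begin{enumerate}[\normalfont (F1)]
\item (Hodge index theorem.) Let $P\neq0$ and $z$ be classes with $P^2=P\cdot z=0$. Then $z^2\leq0$, with equality only if $z\in\R P$.

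\item (Riemann--Roch.) If $Y$ is rational and $L$ is an integral divisor with $L^2=K_Y\cdot L$, then $\chi(Y,L)=1$. Hence $|L|\neq\emptyset$ or $|K_Y-L|\neq\emptyset$.

\item (Zariski decomposition \cite{Fuj79,Bou04}.) A pseudoeffective $\R$-divisor $L$ is uniquely a sum $P+N$, where $P$ is nef, $N\geq0$, and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix. If $L$ is a $\Q$-divisor, then so are $P$ and $N$.

If $G\geq0$ and $L-G$ is nef, then $N\leq G$. Indeed, write $G-N=G^+-G^-$ with $G^\pm\geq0$ having no common component. Then $G^-\leq N$ and $0\leq(L-G)\cdot G^-\leq(G^-)^2$, so $G^-=0$.

\item (Mori, see \cite[Theorems 1.24 and 1.28]{KM98}.) If $\rho(Y)\geq3$, then each $K_Y$-negative extremal ray of $\overline{\Eff}(Y)$ is spanned by a $({-}1)$-curve.

\item An effective $\R$-divisor with rational class is a limit of effective $\Q$-divisors with the same support and class, because prescribing the class imposes rational linear equations on the coefficients.
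\end{enumerate}

If $f\colon Y\to X$ is a resolution of a $\Q$-factorial surface, then $N^1(Y)_\R$ is the orthogonal direct sum of $f^*N^1(X)_\R$ and $\ker f_*$. The latter is negative definite and is spanned by the exceptional curves. The map $f_*$ sends $\Nef(Y)$ onto $\Nef(X)$, $\Eff(Y)$ onto $\Eff(X)$, and $N^1(Y)$ onto the lattice $N^1_W(X)$ of classes of Weil divisors.

\subsection{Sakai surfaces and Sakai models}

\begin{dfn}\label{dfn:sakai}
A \emph{Sakai surface} is a smooth rational surface $X_0$ with $\kappa(X_0,{-}K_{X_0})=0$ which carries a divisor $D_0\in|{-}K_{X_0}|$ all of whose components are orthogonal to $K_{X_0}$. It is \emph{generic} if no $({-}2)$-curve is disjoint from $D_0$.
\end{dfn}

Let $(X,B+M)$ be a klt Calabi--Yau generalised pair of dimension $2$. Given a resolution $f\colon Y\to X$, write $K_Y+B_Y=f^*(K_X+B)$, and call $f$ \emph{admissible} if $B_Y\geq0$. The minimal resolution of $X$ and the terminalisation of $(X,B)$ are both admissible. For admissible $f$, the divisor ${-}K_Y\equiv B_Y+f^*M$ is pseudoeffective, and we always denote its Zariski decomposition by
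$${-}K_Y=P+N.$$
By (F3) we have $N\leq B_Y$, so the pair $(Y,N)$ is klt.

\begin{dfn}\label{dfn:model}
A Sakai surface $X_0$ is a \emph{Sakai model} of $(X,B+M)$ if there are an admissible resolution $f\colon Y\to X$, a birational morphism $\pi\colon Y\to X_0$ and a rational number $\alpha>0$ such that $P\equiv\alpha\pi^*D_0$.
\end{dfn}

The surface $X_0$ of \cite[Theorem B]{LSX26a} is obtained in this way, with $f$ the terminalisation; see Theorem 2.10 and Section 8 of that paper.

\subsection{Cremona isometries and fundamental domains}

\begin{dfn}\label{dfn:cremona}
For a $\Q$-factorial klt surface $X$, the group $\Cr(X)$ consists of the isometries of $N^1(X)_\R$ which fix $K_X$ and map each of $N^1_W(X)$ and $\Eff(X)$ onto itself. For a divisor $D\geq0$, the subgroup $\Cr(X,D)$ consists of those which also fix the class of every component of $D$.
\end{dfn}

By duality, $\Cr(X)$ preserves $\Nef(X)$, and hence $\Amp(X)$ and $\Nef^e(X)$. It contains the image of $\Aut(X)$. Here are the two theorems that we quote.

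\begin{thm}[{\cite[Theorem 4.1]{Tot10}}]\label{thm:totaro}
If $(X,\Delta)$ is a klt surface pair with $K_X+\Delta\equiv0$, then $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{thm}

\begin{thm}[{\cite[Proposition 4.1 and Application 4.14]{Loo14}; see also \cite[Lemma 3.5]{LZ25}}]\label{thm:looijenga}
Let $\Lambda$ be a lattice, let $\mathcal C\subseteq\Lambda_\R$ be a non-empty open convex cone whose closure contains no line, and let $\mathcal C^+$ be the convex cone spanned by $\overline{\mathcal C}\cap\Lambda$. Suppose that $G\subseteq\GL(\Lambda)$ is a subgroup preserving $\mathcal C$, and that $\mathcal C\subseteq G\cdot\Pi$ for a polyhedral cone $\Pi\subseteq\mathcal C^+$. Then $G\cdot\Pi=\mathcal C^+$, and $G$ has a rational polyhedral fundamental domain on $\mathcal C^+$.
\end{thm}

Taking $\Lambda=N^1_W(X)$ and $\mathcal C=\Amp(X)$ gives the form that we use.

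\begin{cor}\label{cor:cover}
Let $G$ be a subgroup of $\Cr(X)$. If the $G$-translates of a rational polyhedral cone $\Pi\subseteq\Nef^e(X)$ cover $\Nef^e(X)$, then $G$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{cor}

\section{Three kinds of surface Calabi--Yau generalised pairs}\label{sec:three}

In this section and the next two, we fix a klt Calabi--Yau generalised pair $(X,B+M)$ of dimension $2$ and an admissible resolution $f\colon Y\to X$. We begin by listing the possibilities for $P$.

\begin{thm}\label{thm:three}
One of the following holds.
\begin{enumerate}[\normalfont (i)]
\item There is a $\Q$-divisor $\Delta\geq0$ such that $(X,\Delta)$ is klt and $K_X+\Delta\sim_\Q0$.
\item $X$ is a $\pr^1$-bundle over an elliptic curve, $|{-}2K_X|\neq\emptyset$, and $\Nef^e(X)$ is spanned by ${-}K_X$ and a fibre.
\item $Y$ is rational, $P\not\equiv0$ and $\kappa(Y,P)=0$.
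\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.}
We first observe that (i) holds if $P$ is semiample. By Bertini's theorem there is then an effective $P_1\sim_\Q P$ such that $(Y,N+P_1)$ is klt. Set $\Delta\coloneqq f_*(N+P_1)$. Since $K_Y+N+P_1\sim_\Q0$, we have $K_X+\Delta\sim_\Q0$ and $K_Y+N+P_1=f^*(K_X+\Delta)$. Thus $(X,\Delta)$ is klt.

Recall that $P={-}(K_Y+N)$ with $(Y,N)$ klt. If $P\equiv0$, then $P\sim_\Q0$ by abundance for surface pairs \cite{Fuj84}. If $P^2>0$, then $P$ is semiample by the Basepoint-free theorem \cite[Theorem 3.3]{KM98}. So we may assume that $P\not\equiv0$ and $P^2=0$. Then $K_Y\cdot P=0$, and $K_Y$ has negative degree on ample divisors.

\medskip

\emph{Step 2.}
Suppose that $Y$ is rational. If $m>0$ and $mP$ is integral, then $K_Y-mP$ has negative degree on ample divisors, so $|mP|\neq\emptyset$ by (F2). If $\kappa(Y,P)=0$, we are in case (iii). Otherwise some $|mP|$ has a moving part $H\neq0$. It is nef, and $0\leq H\cdot P\leq mP^2=0$. By (F1), $H$ is numerically a positive multiple of $P$. In particular $H^2=0$, so $|H|$ has no base points. Numerical and $\Q$-linear equivalence agree on $Y$, hence $P$ is semiample and (i) holds.

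\medskip

\emph{Step 3.}
Suppose that $Y$ is not rational. As $\kappa(Y)={-}\infty$, there is a birational morphism $\mu\colon Y\to Y'$ to a $\pr^1$-bundle over a curve $T$ of genus $g\geq1$. Let $F$ be a fibre of $Y'\to T$.

Let $C\subseteq Y$ be a curve with $C^2<0$, and let $b<1$ be its coefficient in $N$. Then
$$(K_Y+C)\cdot C<(K_Y+bC)\cdot C\leq(K_Y+N)\cdot C\leq0,$$
so $C$ is rational, and it lies in a fibre over $T$. In particular, $\mu_*N\equiv nF$ for some $n\geq0$, and $P\equiv{-}\mu^*(K_{Y'}+nF)+E$ for some $\mu$-exceptional $\Q$-divisor $E$. Squaring gives
$$0=P^2=8(1-g)-4n+E^2.$$
None of the three terms is positive, so $g=1$, $n=0$ and $E=0$. Therefore $N+(K_Y-\mu^*K_{Y'})\equiv0$. Both summands are effective, so $N=0$ and $\mu$ is an isomorphism. Now $Y$ has no curve of negative square, hence $f$ is an isomorphism too. Since $\rho(X)=2$, the non-proportional nef classes $F$ and $P={-}K_X$ of square zero span $\Nef(X)$.

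To get (ii), it remains to see that $|{-}2K_X|\neq\emptyset$. Write $X=\pr(\mathcal V)$. If $\deg\mathcal V$ is even, then $\mathcal V$ either splits or is a twist of the non-split extension of $\OO_T$ by $\OO_T$, see \cite[Theorem V.2.15]{Har77}. Accordingly, $|{-}K_X|$ contains the sum of two disjoint sections or twice a section. If $\deg\mathcal V$ is odd, we apply this after base change by an \'etale double cover of $T$, and push the resulting anticanonical divisor forward to $X$.
\end{proof}

\section{The rigid case and Sakai models}\label{sec:rigid}

In this section we assume that case (iii) of Theorem \ref{thm:three} holds. As $P$ is nef and not big, we have $P^2=K_Y\cdot P=0$. We replace $P$ by the effective $\Q$-divisor in its class, and set $D_Y\coloneqq P+N$. Since $Y$ is rational and $\kappa(Y,P)=0$, the divisor $P$ is rigid: for every $\Q$-divisor $G$ and every $c\in\Q$,
\begin{equation}\label{eq:rigid}
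G\geq0\ \text{ and }\ G\equiv cP\quad\Longrightarrow\quad G=cP.
\end{equation}
We also fix an integer $m>0$ such that $mP$ is integral.

\begin{prop}\label{prop:rigid}
In this situation:
\begin{enumerate}[\normalfont (a)]
\item $D_Y\in|{-}K_Y|$ and $\Supp D_Y=\Supp P$,
\item the curves orthogonal to $P$ are the components of $P$ and the $({-}2)$-curves disjoint from $P$,
\item every $f$-exceptional curve is orthogonal to $P$, and $\kappa(X,{-}K_X)=0$,
\item there is a birational morphism $\pi\colon Y\to X_0$ to a Sakai surface such that $P\equiv\alpha\pi^*D_0$ for some rational $\alpha>0$,
\item if $\pi$ is any morphism as in {\normalfont(d)} and $X_0$ is generic, then every curve orthogonal to $P$ is a component of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
As $|{-}mP|=\emptyset$, by (F2) there exists $G\in|K_Y+mP|$. Then $G+D_Y=mP$ by \eqref{eq:rigid}. Hence $D_Y=mP-G$ is an integral anticanonical divisor with $P\leq D_Y\leq mP$, which is (a).

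Since $P$ is nef and $P^2=0$, a curve $C$ is orthogonal to $P$ if and only if it is a component of $P$ or is disjoint from $P$. In the second case $K_Y\cdot C=0$ by (a), and $C^2<0$ by (F1) and \eqref{eq:rigid}. Adjunction gives (b).

For (c), suppose first that $f^*M\equiv0$. Then $B_Y\equiv D_Y$, so by (F5) there is a $\Q$-divisor $B'\equiv D_Y$ with coefficients in $[0,1)$. By \eqref{eq:rigid} we get $G+B'=mP$, that is, $B'=D_Y$. This is absurd, as $D_Y$ is integral and non-zero. Thus $f^*M\not\equiv0$. On the other hand, $0=P\cdot D_Y=P\cdot B_Y+P\cdot f^*M$ forces $P\cdot f^*M=0$. By (F1), the class of $P$ is a multiple of $f^*M$, so it is orthogonal to the $f$-exceptional curves. Therefore $P=f^*f_*P$, and
$$0\leq\kappa(X,f_*D_Y)\leq\kappa(X,mf_*P)=\kappa(Y,P)=0.$$

For (d), contract $({-}1)$-curves orthogonal to $P$ and to its successive images for as long as possible. We obtain $\pi\colon Y\to X_0$ with $P=\pi^*P_0$, where $P_0\coloneqq\pi_*P$ is nef and is not orthogonal to any $({-}1)$-curve. We have $P_0^2=K_{X_0}\cdot P_0=0$, and $D_0\coloneqq\pi_*D_Y\in|{-}K_{X_0}|$ has the same support as $P_0$. Let $C$ be a component of $P_0$, so that $P_0\cdot C=0$. By (F1), either the class of $C$ is proportional to $P_0$, or $C^2<0$ and $C$ is not a $({-}1)$-curve. In both cases $K_{X_0}\cdot C\geq0$. As $K_{X_0}\cdot P_0=0$, equality holds for every such $C$. Hence $D_0^2=D_0\cdot P_0=0$, and (F1) gives $P_0\equiv\alpha D_0$ with $\alpha>0$. In particular $\kappa(X_0,D_0)=0$, so $X_0$ is a Sakai surface.

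For (e), note that $P=\alpha\pi^*D_0$ by \eqref{eq:rigid}, so $\Supp D_Y=\pi^{-1}(\Supp D_0)$ by (a). Each positive-dimensional fibre of $\pi$ contains a $({-}1)$-curve, which meets the anticanonical divisor $D_Y$. Hence $\pi$ is an isomorphism over $X_0\setminus\Supp D_0$. A $({-}2)$-curve disjoint from $P$ would thus map to a $({-}2)$-curve disjoint from $D_0$, and (e) follows from (b).
\end{proof}

\section{Transvections and the nef cone}\label{sec:transvections}

We keep the assumptions and notation of Section \ref{sec:rigid}. This section contains the heart of the proof.

\begin{thm}\label{thm:cover}
Assume that every curve on $Y$ orthogonal to $P$ is a component of $P$, and set $D\coloneqq f_*D_Y$. Then there is a rational polyhedral cone $\Pi\subseteq\Nef^e(X)$ whose translates under $\Cr(X,D)$ cover $\Nef(X)$.
\end{thm}

We first describe the effective cone numerically; the assumption of the theorem is not needed for this. Set
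$$\mathcal E\coloneqq\{e\in N^1(Y)\mid e^2=K_Y\cdot e={-}1,\ 0<P\cdot e\leq1\}.$$

\begin{lem}\label{lem:eff}
\leavevmode
\begin{enumerate}[\normalfont (a)]
\item Every extremal ray of $\overline{\Eff}(Y)$ is spanned by a curve orthogonal to $P$ or by a $({-}1)$-curve whose class is in $\mathcal E$.
\item The cone $\Eff(Y)$ is closed, and it is spanned by $\mathcal E$ and the curves orthogonal to $P$.
\item The rays spanned by a sequence of distinct elements of $\mathcal E$ converge to $\R_{\geq0}P$. In particular, if $x\cdot P>0$, then $x\cdot e>0$ for all but finitely many $e\in\mathcal E$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F3), an extremal ray is spanned by a class $z$ which is nef or is the class of a curve. Suppose that $z\cdot P=0$. If $z$ is nef, then it is proportional to $P$ by (F1), and by extremality any component of $P$ spans the ray. So the ray is spanned by a curve orthogonal to $P$ in either case. Suppose next that $z\cdot P>0$. Then $z$ is not the class of a component of $N$, so $z\cdot N\geq0$ and
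$${-}K_Y\cdot z\geq P\cdot z>0.$$
As $\rho(Y)=10-K_Y^2=10-N^2\geq10$, by (F4) we may take $z$ to be a $({-}1)$-curve. The displayed inequality then says that $z\in\mathcal E$, which proves (a).

Each $e\in\mathcal E$ is effective by (F2), because $(K_Y-e)\cdot P<0$. Since $\overline{\Eff}(Y)$ is spanned by its extremal rays, (b) follows from (a).

Fix a norm on $N^1(Y)_\R$. If $e_n\in\mathcal E$ are distinct, then $\|e_n\|\to\infty$, while $e_n^2$ and $e_n\cdot P$ stay bounded. Thus every limit point $z$ of $e_n/\|e_n\|$ is a non-zero pseudoeffective class with $z^2=z\cdot P=0$. By (F1) it is a positive multiple of $P$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Write $p\coloneqq mP=\sum_{i=1}^kp_iD_i$, where the $D_i$ are distinct curves and the $p_i$ are positive integers. By Proposition \ref{prop:rigid}(a), the $D_i$ are also the components of $D_Y$. Set
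$$W\coloneqq\{w\in N^1(Y)_\R\mid w\cdot D_i=0\text{ for all }i\},\qquad W_\Z\coloneqq W\cap N^1(Y).$$
Then $W_\Z$ is a lattice of full rank in $W$.

\medskip

\emph{Step 1.}
In this step we construct the isometries. For $v\in W_\Z$ we have $v\cdot p=v\cdot K_Y=0$; in particular, $v^2$ is even. Define
$$\textstyle T_v(x)\coloneqq x+(x\cdot p)\,v-\big(x\cdot v+\frac12v^2\,(x\cdot p)\big)\,p.$$
Expanding with $p^2=p\cdot v=0$ gives $T_v(x)^2=x^2$ and $T_{-v}\big(T_v(x)\big)=x$. Hence $T_v$ is an isometry of the lattice $N^1(Y)$. It fixes every $D_i$, since $D_i\cdot p=D_i\cdot v=0$. Therefore it fixes $K_Y$ and $P$, and so it permutes $\mathcal E$. By Lemma \ref{lem:eff}(b) and our assumption, $\Eff(Y)$ is spanned by $\mathcal E$ and the $D_i$. Thus $T_v$ preserves $\Eff(Y)$, and also its dual $\Nef(Y)$.

\medskip

\emph{Step 2.}
In this step we find a rational polyhedral cone $\Sigma$ into which every nef class is moved by some $T_v$.

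Fix a linear complement $U$ to $W$ in $N^1(Y)_\R$, and a bounded set $W_0\subseteq W$ with $W=W_0+W_\Z$. Let $x$ be a nef class in the affine hyperplane $A\coloneqq\{x\mid x\cdot p=1\}$, and write $x=u+w$ with $u\in U$ and $w\in W$. From $\sum p_i\,(x\cdot D_i)=1$ we get
$$0\leq u\cdot D_i=x\cdot D_i\leq1\quad\text{for all }i.$$
The linear map $u\mapsto(u\cdot D_i)_i$ is injective on $U$, so $u$ lies in a bounded set independent of $x$. Choose $v\in W_\Z$ with $w+v\in W_0$. Then $y\coloneqq x+v$ lies in a bounded subset of $A$ independent of $x$, and hence so does $y-\frac12y^2p$. Let $Q\subseteq A$ be a rational polytope containing all these points $y-\frac12y^2p$, and let $\Sigma$ be the cone spanned by $Q$ and $p$.

By definition, $T_v(x)=y+sp$ for some $s\in\R$. Squaring gives $x^2=y^2+2s$, so
$$\textstyle T_v(x)=\big(y-\frac12y^2p\big)+\frac12x^2p.$$
As $x^2\geq0$, this class lies in $\Sigma$. By scaling, this handles all nef classes with $x\cdot p>0$. The remaining nef classes lie in $\R_{\geq0}p\subseteq\Sigma$ by (F1).

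\medskip

\emph{Step 3.}
Set $\Pi_Y\coloneqq\Sigma\cap\Nef(Y)$. By Steps 1 and 2,
\begin{equation}\label{eq:cover}
\Nef(Y)=\bigcup\nolimits_{v\in W_\Z}T_v(\Pi_Y).
\end{equation}
The cone $\Pi_Y$ is cut out of $\Sigma$ by the inequalities $x\cdot D_i\geq0$ for all $i$ and $x\cdot e\geq0$ for all $e\in\mathcal E$. Every $e\in\mathcal E$ is positive on $p$, and by Lemma \ref{lem:eff}(c) all but finitely many are positive on all the vertices of $Q$. So all but finitely many of these inequalities hold on the whole of $\Sigma$, and $\Pi_Y$ is rational polyhedral. It lies in $\Eff(Y)$, because $\Eff(Y)$ is closed.

\medskip

\emph{Step 4.}
It remains to push forward to $X$. By Proposition \ref{prop:rigid}(c) and our assumption, the $f$-exceptional curves are among the $D_i$. So $T_v$ is the identity on $\ker f_*$, and it preserves the orthogonal complement $f^*N^1(X)_\R$. It therefore induces an isometry $\tau_v$ of $N^1(X)_\R$ with $\tau_v\circ f_*=f_*\circ T_v$. This identity shows that $\tau_v$ preserves $N^1_W(X)=f_*N^1(Y)$ and $\Eff(X)=f_*\Eff(Y)$, and that it fixes $K_X=f_*K_Y$ and each $f_*D_i$. Hence $\tau_v\in\Cr(X,D)$. The cone $\Pi\coloneqq f_*\Pi_Y\subseteq\Nef^e(X)$ is rational polyhedral, and applying $f_*$ to \eqref{eq:cover} gives $\Nef(X)=\bigcup_v\tau_v(\Pi)$.
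\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

We now assemble the results of the last three sections.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:three} to the minimal resolution of $X$. In cases (i) and (ii) we clearly have $\kappa(X,{-}K_X)\geq0$, and in case (iii) this follows from Proposition \ref{prop:rigid}(c).

Suppose that there is no Sakai model. Then case (iii) is excluded by Proposition \ref{prop:rigid}(d). In case (i) let $\Pi$ be the cone given by Theorem \ref{thm:totaro}, and in case (ii) let $\Pi\coloneqq\Nef^e(X)$. Corollary \ref{cor:cover}, applied to the image of $\Aut(X)$, gives (a).

Suppose that $X_0$ is a Sakai model, with $f$, $\pi$ and $\alpha$ as in Definition \ref{dfn:model}. Then $Y$ is rational and $P\sim_\Q\alpha\pi^*D_0$, so case (iii) holds for this $f$. Thus (b) follows from Proposition \ref{prop:rigid}(c), and $D=f_*D_Y$ by the uniqueness of $D$. If $X_0$ is generic, then Theorem \ref{thm:cover} applies by Proposition \ref{prop:rigid}(e), and Corollary \ref{cor:cover} gives (c).
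\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The divisor $D$ is effective and orthogonal to its components, hence nef. Taking $B\coloneqq0$ and $M\coloneqq D$, we obtain a klt Calabi--Yau generalised pair of which $X$ itself is a generic Sakai model. Now apply Theorem \ref{thm:B}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the meaning of \emph{very general} and by Theorem \ref{thm:B}, one of the groups $\Aut(X)$ and $\Cr(X,D)$ has a rational polyhedral fundamental domain $\Pi$ on $\Nef^e(X)$. Both groups act through $\Cr(X)$, so the $\Cr(X)$-translates of $\Pi$ cover $\Nef^e(X)$. Corollary \ref{cor:cover} completes the proof.
\end{proof}

\appendix

\section{Non-generic Sakai surfaces}

The bound on the numbers $x\cdot D_i$ which drove the proof of Theorem \ref{thm:cover} can be run backwards. This gives a quick proof of \cite[Theorem D]{LSX26c}.

\begin{thmA}\label{thm:D}
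Let $X$ be a Sakai surface, and let $G$ be a group of isometries of $N^1(X)_\R$ preserving $\Eff(X)$. If $G$ has a rational polyhedral fundamental domain $\Pi$ on $\Nef^e(X)$, then $X$ is generic.
\end{thmA}

\begin{proof}
Let $D\in|{-}K_X|$. Section \ref{sec:rigid} and Lemma \ref{lem:eff} apply with $Y=X$ and $P=D$. By (F1) and adjunction, a curve orthogonal to $D$ is a $({-}2)$-curve or has class in $\R D$. Distinct $({-}2)$-curves meet non-negatively, so they give distinct vectors of square ${-}2$ in the negative definite lattice $\big(D^\perp\cap N^1(X)\big)/\Z D$. Hence there are finitely many of them; let $Z$ be their sum.

We claim that we may assume that $G$ fixes $D$ and $Z$. If $X$ has finitely many $({-}1)$-curves, then $\Nef^e(X)=\Nef(X)$ is rational polyhedral by Lemma \ref{lem:eff}, and we may take $G$ trivial and $\Pi=\Nef(X)$. Otherwise, by the same lemma, $\R_{\geq0}D$ is the unique accumulation ray of the extremal rays of $\Eff(X)$, so $G$ preserves it. The extremal rays of negative square are spanned by the $({-}2)$-curves, which lie in $D^\perp$, and by the $({-}1)$-curves, which do not. As $G$ consists of isometries, it permutes each of these two sets of classes. Thus $G$ fixes $Z$, and it fixes $D$ because $D\cdot E=1$ for every $({-}1)$-curve $E$. This proves the claim.

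By (F1), each generator $x$ of $\Pi$ either satisfies $x\cdot D>0$, or lies in $\R D$ and then satisfies $x\cdot Z=0$. So for a large integer $c$, the class $cD-Z$ is non-negative on $\Pi$. Being $G$-invariant, it is non-negative on $\Nef^e(X)$, hence pseudoeffective. By Lemma \ref{lem:eff}(b) and (F5), it is the class of a $\Q$-divisor $R\geq0$, and \eqref{eq:rigid} gives $R+Z=cD$. Therefore every $({-}2)$-curve is a component of $D$.
\end{proof}

\end{document}
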